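\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the sesquicommutation of finite convolution and differential operators: a short proof of the classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grabovsky and Hovsepyan's classification of the solutions of $\overline K L_1=L_2K$, where $K$ is a self-adjoint finite convolution operator and $L_1,L_2$ are Sturm--Liouville operators. The exponents that can occur in the coefficients of $L_j$ are read off from the pole of the kernel nearest to the origin. We also make two necessary corrections to the original statement.
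\end{abstract}

\tableofcontents

\section{Introduction}

The eigenfunctions of a finite convolution operator
\begin{equation}\label{K}
(Ku)(x)=\int_{-1}^1 k(x-y)u(y)\,dy
\end{equation}
can be studied by ODE methods whenever $K$ commutes with a differential operator, as in the work of Slepian and Pollak \cite{SP} and of Widom \cite{W}. Morrison \cite{M} found all real even kernels that commute with a symmetric second order operator, and Grabovsky and Hovsepyan \cite{GH1} extended his result to complex kernels. In \cite{GH2} the same authors introduced the \emph{sesquicommutation} relation
\begin{equation}\label{C}
\overline K L_1=L_2K,\qquad L_j^T=L_j,\quad j=1,2, \tag{C}
\end{equation}
under which the eigenspaces of $K^*K$ are invariant under $L_1^*L_1$. For self-adjoint $K$ they showed that, apart from some kernels of finite rank, $L_1=L_2$ and the solutions form three explicit families.

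The proof in \cite{GH2}, the only one we know of, expands \eqref{C} in a Taylor series to show that the coefficients of $L_j$ are exponential polynomials. It then sorts the exponents by their real parts and multiplicities, and eliminates the combinations one at a time, mostly by comparing asymptotics of different formulas for $k$. The reduction to $L_1=\pm L_2$ and the case $L_1=-L_2$ need further computations. We replace this analysis by three observations.
\begin{enumerate}
\item By symmetry, $L_1+L_2$ and $L_1-L_2$ solve the problems with $L_1=L_2$ and $L_1=-L_2$ respectively, and the two signs can be treated together.
\item If the boundary conditions are dropped, the solutions for a fixed kernel form a finite-dimensional space closed under differentiation of the coefficients (Lemma~\ref{finite}).
\item If two exponents occur, then $k$ has a pole in $\CC$, and the nearest pole determines their difference up to sign and a factor of two (Lemma~\ref{pole}). So there are at most three exponents, and they are equally spaced.
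\end{enumerate}

Several ingredients come from \cite{GH2}: the transformation in Remark~\ref{gauge}, the notion of a mode, the differential equations for the even and odd parts of $e^{az}k(z)$, the formula for $k$ in terms of two modes, and the inspection of the zeros of its denominator. Obtaining exponential polynomials from a finite-dimensional invariant space is a classical device (see \cite{AK}). No result of these papers is used below.

\section{Preliminaries}

Throughout, $k\in C^\infty[-2,2]$ and $b_j,c_j\in C^\infty[-1,1]$ are complex-valued. As in \cite{GH2}, the operators in \eqref{C} are of second order and have the form
\begin{equation}\label{L}
L_ju=(b_ju')'+c_ju,\qquad b_j(\pm1)=0 .
\end{equation}
About the order we need only that $b_1$ and $b_2$ are not both identically zero. Self-adjointness of $K$ means that
\begin{equation}\label{A}
k(-z)=\overline{k(z)},\qquad z\in[-2,2]. \tag{A}
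\end{equation}
Under \eqref{A}, two integrations by parts turn \eqref{C} into
\begin{equation}\label{R}
L_{2,x}\,k(x-y)=L_{1,y}\,k(y-x),\qquad x,y\in[-1,1], \tag{R}
\end{equation}
where the subscript $x$ or $y$ names the variable in which the operator acts.

\begin{remark}\label{gauge}
For $\tau\in\CC$ the substitution $k\mapsto e^{\tau z}k$, $L_j\mapsto e^{-\tau y}L_je^{-\tau y}$ multiplies both sides of \eqref{R} by $e^{-\tau(x+y)}$. It preserves the form \eqref{L}, with $b_j$ replaced by $e^{-2\tau y}b_j$. If $\tau\in i\RR$, it also preserves \eqref{A}.
\end{remark}

We write
\[
S_\mu(z)=\frac{\sinh\mu z}{\mu},\qquad S_0(z)=z .
\]
The odd solutions of $g''=\mu^2g$ are the multiples of $S_\mu$. Functions $S_\mu$ with distinct values of $\mu^2$ are linearly independent.

\section{Main Results}

\begin{mydef}
Following \cite{GH2}, we call $k$ \emph{trivial} if it is a finite linear combination of exponentials, or a polynomial times one exponential. We call a solution of \eqref{C} \emph{degenerate} if, for some $r\in(1,2)$, the kernel equals $Ce^{\alpha z}$ on $[-r,r]$ and both $b_j$ are supported in $[1-r,r-1]$.
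\end{mydef}

\begin{thm}[Sesquicommutation]\label{main}
Let $k$ be nontrivial, satisfy \eqref{A}, and be analytic and not identically zero near $0$. Suppose that the operators \eqref{K}, \eqref{L} form a nondegenerate solution of \eqref{C}. Then $L_1=L_2$; in particular $L_1=-L_2$ is impossible. Moreover, up to Remark~\ref{gauge} with $\tau\in i\RR$, a real factor in $k$ and a complex factor in $L_1=L_2$, the kernel and the coefficients $b=b_j$, $c=c_j$ are given by one of the following.
\begin{enumerate}
\item For $\gamma,\mu\in\RR\cup i\RR$ and $c_0\in\CC$,
\[
k(z)=\frac{S_\mu(z)}{S_\gamma(z)},\qquad
b(y)=\frac{\cosh2\gamma y-\cosh2\gamma}{2\gamma^2},\qquad
c=(\gamma^2-\mu^2)b+c_0,
\]
where $b(y)=y^2-1$ if $\gamma=0$.

\item For $\alpha,\mu\in\RR\setminus\{0\}$,
\[
k(z)=\alpha e^{-i\mu z}+\frac{\sin\mu z}{z},\qquad b(y)=y^2-1,\qquad
c=i\mu b'+\mu^2b+\frac\mu\alpha .
\]

\item For $\mu_1,\mu_2\in\RR\cup i\RR$,
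\begin{gather*}
k(z)=\frac{S_{\mu_2}(2)S_{\mu_1}(z)e^{-i\pi z/4}+S_{\mu_1}(2)S_{\mu_2}(z)e^{i\pi z/4}}{\sin(\pi z/2)},\\
b(y)=-\cos\frac{\pi y}2,\qquad
c=i\,\frac{\mu_2^2-\mu_1^2}{\pi}\,b'-\Big(\frac{\pi^2}{16}+\frac{\mu_1^2+\mu_2^2}{2}\Big)b .
\end{gather*}
\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{main} combines Theorems 1, 2 and 4 of \cite{GH2}. It differs from their wording in three places, and the first two changes are forced by counterexamples.
\begin{enumerate}
\item[(i)] In \cite{GH2} the parameter $\gamma$ is real. Imaginary values, which do appear in \cite{GH1}, must be allowed. Take $k=z/\sin z$, $b=\cos2y-\cos2$ and $c=-b$. With $z=x-y$, the two sides of \eqref{R} differ by $-2\sin(x+y)\,(k\sin z)''=0$. This kernel has a pole at $\pi$, which no kernel listed in \cite{GH2} has.

\item[(ii)] Degenerate solutions are excluded tacitly in \cite[Section 4]{GH2}, where a kernel with the Taylor series of an exponential is counted as trivial. They cannot occur if one of the $b_j$ has only isolated zeros. Otherwise they do occur: take $k=1$ on $[-r,r]$ with any smooth extension obeying \eqref{A}, any $b_j$ supported in $[1-r,r-1]$, and $c_j=0$. Then both sides of \eqref{R} vanish. Since $b$ is analytic in items 1--3, the conclusion fails for every degenerate solution.

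\item[(iii)] In item 3 with $\mu_1=i\mu$ and $\mu_2=i(\mu\pm\frac\pi2)$, an extra term in $c$ is allowed in \cite{GH2}. The kernel is then a multiple of $e^{i(\pi/4\pm\mu)z}$, so it is trivial and we omit this case.
\end{enumerate}
\end{remark}

In Sections~\ref{coeff}--\ref{reduction} we assume that $k$ is nontrivial and that
\begin{equation}\label{B}
\text{near $0$, $k$ is analytic and not of the form $Ce^{\alpha z}$ with $C,\alpha\in\CC$.} \tag{B}
\end{equation}
Section~\ref{degenerate} shows that \eqref{B} follows from the hypotheses of Theorem~\ref{main}. Condition \eqref{A} is not used again before Section~\ref{reduction}.

\section{Relations for coefficients}\label{coeff}

Fix $\eps=\pm1$. We identify an operator $Lu=(bu')'+cu$ with the pair $(b,c)$. Let $V_\eps$ be the space of all smooth pairs on $[-1,1]$, \emph{with no boundary conditions}, such that $L_xk(x-y)=\eps L_yk(y-x)$. With $z=x-y$ this reads
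\begin{equation}\label{Re}
b(x)k''(z)+b'(x)k'(z)+c(x)k(z)=\eps\big[b(y)k''(-z)+b'(y)k'(-z)+c(y)k(-z)\big].
\end{equation}

\begin{lemma}\label{finite}
The space $V_\eps$ is finite-dimensional and invariant under $\partial:(b,c)\mapsto(b',c')$.
\end{lemma}

\begin{proof}
For the invariance, apply $\partial_x+\partial_y$ to \eqref{Re}.

Let $L=(b,c)\in V_\eps$, and let $Z$ be the set of common zeros of $b,b',b'',c,c'$. At $y\in Z$ the right side of \eqref{Re} and its $y$-derivative vanish for all $x$. So $u(x)=k(x-y)$ satisfies $Lu=L(u')=0$. Hence $b\,(uu''-u'^2)$ is constant, and it is zero because $b(y)=0$. By \eqref{B}, the functions $u$ and $uu''-u'^2=u^2(u'/u)'$ have only isolated zeros near $y$. Therefore $b$, and then $c$, vanish near $y$. Thus $Z$ is open and closed, so it is empty unless $L=0$. The map $L\mapsto(b,b',b'',c,c')(0)$ is therefore injective.
\end{proof}

We call $a\in\CC$ a \emph{mode} if $2a$ is an eigenvalue of $\partial$ on $V_\eps$. By the Jordan decomposition, $V_\eps$ has a basis of pairs $e^{2ay}(p,q)$, where $a$ is a mode and $p,q$ are polynomials. The mode $a$ is \emph{simple} if all its pairs $(p,q)$ are constant, and \emph{multiple} otherwise. The substitution of Remark~\ref{gauge} shifts every mode by $-\tau$ and preserves this distinction. Put
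\begin{equation}\label{g}
g_a(z)=e^{az}k(z)-\eps e^{-az}k(-z).
\end{equation}
This function is odd if $\eps=1$ and even if $\eps=-1$.

\begin{lemma}\label{mode}
The number $a$ is a mode if and only if $g_a''=\mu^2g_a$ on $[-2,2]$ for some $\mu\in\CC$. If in addition $g_a\ne0$, the corresponding eigenvectors are the multiples of $e^{2ay}(1,a^2-\mu^2)$.
\end{lemma}

\begin{proof}
Any eigenvector for $2a$ can be written as $e^{2ay}(\beta,\beta a^2+\sigma)$ with constants $(\beta,\sigma)\neq(0,0)$. This pair is the operator $e^{ay}(\beta\frac{d^2}{dy^2}+\sigma)e^{ay}$, and for it \eqref{Re}, divided by $e^{a(x+y)}$, becomes $\beta g_a''+\sigma g_a=0$.
\end{proof}

\section{\texorpdfstring{$L_1=\pm L_2$}{L1 = +/- L2}}\label{class}

This section proves the classification with complex parameters, for both signs at once.

\begin{prop}\label{complex}
Let $(b,c)\in V_\eps$ with $b(\pm1)=0$ and $b\not\equiv0$. Then $\eps=1$. After the modes are shifted to have arithmetic mean zero, $k$ and $(b,c)$ are, up to complex factors, as in item 1, 2 or 3 with complex parameters. The set of modes is then $\{0,\pm\gamma\}$, $\{0\}$ or $\{\pm i\pi/4\}$ respectively, and in the last case $g_{\pm i\pi/4}(2)\ne0$.
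\end{prop}

\subsection{Distinct modes and poles}

Let $a\ne a'$ be modes, and put $d=a-a'$ and $\omega=\pi i/d$. Eliminating $k(-z)$ from \eqref{g} gives
\begin{equation}\label{two}
k(z)=\frac{e^{-a'z}h(z)}{2\sinh dz},\qquad h(z)=g_a(z)-e^{-dz}g_{a'}(z).
\end{equation}
By Lemma~\ref{mode}, $h$ extends to an entire function. So $k$ extends meromorphically to $\CC$, and its poles are exactly the points $m\omega$, $m\in\ZZ$, for which
\[
h_m:=h(m\omega)=g_a(m\omega)-(-1)^mg_{a'}(m\omega)\ne0 .
\]
There is no pole in $[-2,2]$, where $k$ is bounded. In particular $h_0=0$. Also $h_{-m}=-\eps h_m$, so the poles are symmetric about $0$.

\begin{lemma}\label{pole}
The kernel has a pole at $\omega$ or at $2\omega$. If $\eps=-1$, it has a pole at $\omega$.
\end{lemma}

\begin{proof}
A solution of $g''=\mu^2g$ satisfies $g(z+\omega)+g(z-\omega)=2\cosh(\mu\omega)g(z)$. Hence each of the sequences $g_a(m\omega)$ and $(-1)^mg_{a'}(m\omega)$ obeys a recurrence of the form $u_{m+1}+u_{m-1}=su_m$. Composing the two recurrences, we get constants $p,q$ with
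\[
h_{m+2}+h_{m-2}=p\,(h_{m+1}+h_{m-1})+q\,h_m .
\]
If $\eps=-1$ and $h_1=0$, then taking $m=0$ gives $h_2=0$. So if the lemma fails, for either sign, then $h_{-1}=h_0=h_1=h_2=0$, and hence all $h_m$ vanish.

Now $h$ is a linear combination of exponentials and, possibly, of $z$ and $ze^{-dz}$. The sequences $m$, $(-1)^mm$ and $\zeta^m$ $(\zeta\ne0)$ are linearly independent. So the terms $z$ and $ze^{-dz}$ are absent, and $h$ is a linear combination of differences $e^{\nu z}-e^{\nu'z}$ with $e^{\nu\omega}=e^{\nu'\omega}$, that is, with $\nu-\nu'\in2d\ZZ$. Such a difference divided by $\sinh dz$ is a finite geometric sum of exponentials. By \eqref{two}, $k$ is trivial, a contradiction.
\end{proof}

\begin{corollary}\label{three}
If there are more than two modes, then $\eps=1$ and the modes are exactly $a-\gamma$, $a$, $a+\gamma$ for some $a$ and $\gamma$, where $\pi i/\gamma$ is a pole of $k$.
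\end{corollary}

\begin{proof}
Write the two poles nearest to $0$ as $\pm\pi i/\gamma$. By Lemma~\ref{pole}, any two distinct modes differ by $\pm\gamma$ or $\pm2\gamma$, and by $\pm\gamma$ if $\eps=-1$.
\end{proof}

If there were only one mode and it were simple, $b$ would be a multiple of an exponential and could not vanish at $1$. This leaves three cases in Proposition~\ref{complex}: some mode is multiple, or all modes are simple and there are two or three of them.

\subsection{A multiple mode: item 1 with \texorpdfstring{$\gamma=0$}{gamma = 0}, and item 2}

Shift the multiple mode to $0$. Differentiating a nonconstant polynomial pair, we find a pair $(p_1y+p_0,\,q_1y+q_0)\in V_\eps$ with $(p_1,q_1)\ne(0,0)$. Let $f(z)=z\,[k(z)+\eps k(-z)]$, so that $2k=g_0+f/z$. At $x=-y=z/2$, relation \eqref{Re} for the derivative of this pair and for the pair itself gives
\[
p_1g_0''+q_1g_0=0,\qquad p_1f''+q_1f=-2(p_0g_0''+q_0g_0).
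\]
If $p_1=0$, then $g_0=f=0$ and $k=0$. So we may put $\mu^2=-q_1/p_1$. Then $g_0$ is annihilated by $\frac{d^2}{dz^2}-\mu^2$, and $f$ by its square. Since $f(0)=0$ and $k$ is not a polynomial, $\mu\ne0$ and $f$ is a linear combination of $ze^{\pm\mu z}$ and $\sinh\mu z$. The last term is present because $k$ is nontrivial. Hence $f$ is not even, which forces $\eps=1$. After scaling,
\begin{equation}\label{entire}
k(z)=e^{\mu z}\Big(A+\frac1z\Big)+e^{-\mu z}\Big(B-\frac1z\Big).
\end{equation}
This function is entire. By Lemma~\ref{pole} there is no other mode, so $V_1$ consists of polynomial pairs.

Let $(b,c)$ be any of these pairs and put $w=c+\mu^2b$. Insert \eqref{entire} into \eqref{Re}. The coefficients of $e^{\pm\mu z}$ are rational in $x,y$, so they can be compared separately. Those of $e^{\mu z}$ give
\begin{multline}\label{poly}
(\mu z-1)\,\frac{z\,[b'(x)+b'(y)]-2\,[b(x)-b(y)]}{z^3}+\frac{w(x)-w(y)}{z}\\
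+A\,(w+\mu b')(x)-B\,(w-\mu b')(y)=0 .
\end{multline}
Suppose first that $b=\sum\beta_jy^j$ and $w=\sum w_jy^j$ have degree at most three. Then the first fraction equals $\beta_3$. The coefficient of $xy$ gives $w_3=0$, and those of $x^2,x,y^2,y$ give
\begin{equation}\label{system}
\begin{aligned}
A(w_2+3\mu\beta_3)&=0,&\qquad w_2+\mu\beta_3+A(w_1+2\mu\beta_2)&=0,\\
B(w_2-3\mu\beta_3)&=0,&\qquad w_2-\mu\beta_3-B(w_1-2\mu\beta_2)&=0 .
\end{aligned}
\end{equation}
By the first row $w_2\in\{-3\mu\beta_3,-\mu\beta_3\}$, and by the second $w_2\in\{3\mu\beta_3,\mu\beta_3\}$. Hence $\beta_3=w_2=0$. So $V_1$ contains no pair of degree three and, being invariant under $\partial$, none of higher degree.

For the pair in Proposition~\ref{complex} we may therefore take $b=y^2-1$. Then \eqref{system} and the constant term of \eqref{poly} give
\[
A(w_1+2\mu)=B(w_1-2\mu)=0,\qquad w_1+(A-B)w_0=0 .
\]
Thus $AB=0$. Replacing $(k,\mu)$ by $(-k,-\mu)$ if necessary, we may assume $A=0$. If also $B=0$, then $w$ is constant, which is item 1 with $\gamma=0$. If $B\ne0$, then $w=2\mu y+2\mu/B$. Writing $i\mu$ for $\mu$ and $2i\alpha$ for $B$, and dividing $k$ by $2i$, we obtain item 2.

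\subsection{Two simple modes: item 3}

Here $b$ is a linear combination of $e^{2ay}$ and $e^{2a'y}$, so $b(\pm1)=0$ forces $e^{4d}=1$. Ordering the modes suitably, we have $d=\pi in/2$ and $\omega=2/n$ for an integer $n\ge1$. Since $k$ has no pole in $[-2,2]$, Lemma~\ref{pole} shows that $\eps=1$, $n=1$ and $h_1=0\ne h_2$.

Shift the modes to $a=i\pi/4$ and $a'=-i\pi/4$. By Lemma~\ref{mode}, $g_a$ is a multiple of some $S_{\mu_2}$ and $g_{a'}$ is a multiple of some $S_{\mu_1}$. The equation $h_1=0$ says that $g_a(2)=-g_{a'}(2)$. This value is nonzero, since otherwise the identity $S_\mu(4)=2\cosh(2\mu)S_\mu(2)$ would give $h_2=0$. Hence, for some $C\ne0$,
\begin{equation}\label{gpm}
g_{i\pi/4}=2iC\,S_{\mu_1}(2)\,S_{\mu_2},\qquad g_{-i\pi/4}=-2iC\,S_{\mu_2}(2)\,S_{\mu_1},
\end{equation}
and \eqref{two} is $C$ times the kernel of item 3. By Lemma~\ref{mode} and $b(1)=0$, the pair $(b,c)$ is a multiple of
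\[
-\tfrac12e^{i\pi y/2}\big(1,\,-\tfrac{\pi^2}{16}-\mu_2^2\big)-\tfrac12e^{-i\pi y/2}\big(1,\,-\tfrac{\pi^2}{16}-\mu_1^2\big),
\]
which is the pair in item 3.

\subsection{Three simple modes: item 1 with \texorpdfstring{$\gamma\ne0$}{nonzero gamma}}

By Corollary~\ref{three}, $\eps=1$ and we may take the modes to be $0,\pm\gamma$, with a pole of $k$ at $\omega=\pi i/\gamma$. Each of $g_0,g_{\pm\gamma}$ is a multiple of some $S_\nu$, and \eqref{g} gives
\[
g_\gamma+g_{-\gamma}=2\cosh(\gamma z)\,g_0 .
\]
Suppose $g_0\ne0$. Since $z\cosh\gamma z$ is not a linear combination of the $S_\nu$, we may scale $k$ so that $g_0=\sinh\mu z$ with $\mu\ne0$. The right side is then $\sinh(\mu+\gamma)z+\sinh(\mu-\gamma)z$. By linear independence, $g_\gamma$ equals one of these two terms if $\mu\ne\pm\gamma$, and is a multiple of $\sinh2\gamma z$ if $\mu=\pm\gamma$. In both cases $g_\gamma(\omega)=-g_0(\omega)$. So $h_1=0$ for the modes $\gamma$ and $0$, although $\omega$ is a pole.

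Therefore $g_0=0$. Thus $k$ is even, and $g_\gamma=-g_{-\gamma}=2\sinh(\gamma z)k$ is a nonzero multiple of some $S_\mu$. This gives the kernel of item 1. By Lemma~\ref{mode},
\[
b=\beta_+e^{2\gamma y}+\beta_-e^{-2\gamma y}+\beta_0,\qquad c=(\gamma^2-\mu^2)b+c_0 .
\]
We have $\sinh2\gamma\ne0$, because $\omega\notin[-2,2]$. So $b(\pm1)=0$ gives $\beta_+=\beta_-$, and $b$ is a multiple of $\cosh2\gamma y-\cosh2\gamma$. This completes the proof of Proposition~\ref{complex}. \qed

\section{Reduction of the general case}\label{reduction}

We now prove Theorem~\ref{main} under assumption \eqref{B}. Exchanging $x$ and $y$ in \eqref{R} gives the same relation with $L_1$ and $L_2$ exchanged. Adding and subtracting the two relations, we find
\[
L_1+L_2\in V_1,\qquad L_1-L_2\in V_{-1}.
\]
Proposition~\ref{complex} with $\eps=-1$ gives $b_1=b_2$. Hence $b_1+b_2\not\equiv0$, and the proposition applies to $\frac12(L_1+L_2)$. It remains to show that the parameters are as stated and that $c_1=c_2$. From now on, the modes and the functions $g_a$ refer to $\eps=1$.

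\medskip\noindent\textbf{The parameters.}
By \eqref{A}, $\overline{g_a}=-g_{-\bar a}$ on $[-2,2]$. So by Lemma~\ref{mode} the set of modes is invariant under $a\mapsto-\bar a$. Its mean is therefore imaginary, and shifting the mean to zero preserves \eqref{A}. After this shift, $k$ is a constant $C\ne0$ times one of the listed kernels. Note that if $\lambda S_\mu$ is real on $[-2,2]$ and $\lambda\ne0$, then $\lambda$ and $\mu^2$ are real, as its first and third derivatives at $0$ show.
\begin{enumerate}
\item In item 1, the invariance of $\{0,\pm\gamma\}$ makes $\gamma^2$ real. The kernel is even, hence real. So $CS_\mu=kS_\gamma$ is real, and so are $C$ and $\mu^2$.
\item In item 2, compare the terms with and without the factor $z$ in $z\overline{k(z)}=zk(-z)$. The former show that $\mu$ and $C\alpha$ are real, and the latter that $C$ is real.
\item In item 3, the functions \eqref{gpm} are purely imaginary and nonzero. So $\mu_1^2$, $\mu_2^2$ and $C$ are real.
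\end{enumerate}

\noindent\textbf{The equality $c_1=c_2$.}
Suppose $c_1\ne c_2$. The pairs of the form $(0,c)$ in $V_{-1}$ then form a nonzero $\partial$-invariant subspace, which contains an eigenvector $(0,e^{2ty})$. For this pair, \eqref{Re} says that $e^{tz}k(z)$ is odd. Hence
\[
g_{t+s}(z)=2\cosh(sz)\,e^{tz}k(z)=g_{t-s}(z),\qquad s\in\CC .
\]
So the modes are symmetric about $t$. Their mean is zero, so $t=0$ and $k$ is odd. The kernels of items 1 and 2 are not odd. In item 3 we would get $g_{i\pi/4}(2)=2\cos(\pi/2)k(2)=0$, contrary to Proposition~\ref{complex}. Thus $L_1=L_2$. \qed

\section{Degenerate solutions}\label{degenerate}

It remains to justify \eqref{B}. This step concerns only kernels that agree with an exponential near $0$ but not on all of $[-2,2]$, which are not considered in \cite{GH2}.

\begin{lemma}
Let $k$ be nontrivial, satisfy \eqref{A}, and equal $Ce^{\alpha z}$ near $0$ with $C\ne0$. Then every solution of \eqref{C} with this kernel is degenerate.
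\end{lemma}

\begin{proof}
By \eqref{A}, $C\in\RR$ and $\alpha\in i\RR$. By Remark~\ref{gauge} we may assume that $k=1$ on a maximal interval $[-r,r]$, where $0<r<2$. For $|x-y|\le r$, relation \eqref{R} reads $c_2(x)=c_1(y)$, so $c_1$ and $c_2$ are the same constant. Hence $f=k-1$ also satisfies \eqref{R} and \eqref{A}, and for some constant $M$
\[
\big|\,|b_2(y+z)|-|b_1(y)|\,\big|\;|f''(z)|\le M\big(|f(z)|+|f'(z)|\big).
\]
Suppose that $b_2\not\equiv0$ on $[r-1,1]$. Since $b_2(1)=0$, there is a point $x_0\in(r-1,1)$ where $|b_2|$ has a nonzero derivative. Take $y=x_0-r$. For $z$ slightly larger than $r$, the first factor on the left is at least $\delta(z-r)$ with $\delta>0$. So for such $z$ the function $E=|f|^2+|f'|^2$ satisfies $E'\le NE/(z-r)$ with a constant $N$, and $(z-r)^{-N}E$ is nonincreasing. This quotient tends to $0$ as $z\downarrow r$, because all derivatives of $f$ vanish at $r$. Hence $f=0$ slightly beyond $r$, and by \eqref{A} slightly beyond $-r$. This contradicts the maximality of $r$.

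Thus $b_2=0$ on $[r-1,1]$. Relation \eqref{R} is preserved by exchanging $L_1$ and $L_2$, and by reflecting all the variables. So both $b_j$ vanish for $|y|\ge r-1$. They are not both identically zero, so $r>1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
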